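\documentclass[12pt]{article}
\title{A short proof that definably compact $p$-adic groups have \textit{fsg}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Mm}{\mathbb{M}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}
\maketitle

\begin{abstract}
  Johnson proved that definable compactness and finitely satisfiable
  generics (\textit{fsg}) are equivalent for groups definable in
  $p$-adically closed fields.  We give a short proof which needs
  neither Keisler measures nor the VC-theorem.  Its one estimate
  compares the Sauer--Shelah bound with the binomial expansion of
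  $(1+\varepsilon)^N$.
\end{abstract}

\section{Introduction}
Consider a group $G$ definable in a monster model $\Mm$.  Call a
definable set $D \subseteq G$ \emph{$k$-generic} if
$G = g_1 D \cup \cdots \cup g_k D$ for some $g_1,\ldots,g_k \in G$, and
\emph{generic} if it is $k$-generic for some $k$.  Following
Hrushovski, Peterzil, and Pillay \cite{HPP}, we say that $G$ has
\textit{fsg} when it carries a complete type $q$ over $\Mm$ whose left
translates are all finitely satisfiable in one small model $M_0$.

In o-minimal expansions of real closed fields, \textit{fsg} singles
out the definably compact groups \cite[Remark~5.3]{HP}.  Onshuus and
Pillay obtained the same result for groups definable in $\Qq_p$
\cite[Corollary~2.3]{OP}, and Johnson extended it to all models:
\begin{theorem}[{\cite[Theorem~1.2]{J-fsg}}] \label{main}
  A group definable in a $p$-adically closed field has \textit{fsg} if
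  and only if it is definably compact.
\end{theorem}
The substantial direction is from definable compactness to
\textit{fsg}.  Johnson first shows that definable compactness is
definable in families.  He uses a Vapnik--Chervonenkis inequality and
the weak law of large numbers to find $\varepsilon$-nets of bounded
size for Haar measure over $\Qq_p$.  He then expands $\Qq_p$ by a real
sort recording the Haar measures of all compact definable groups,
takes standard parts in an elementary extension to obtain a finitely
satisfiable invariant Keisler measure, and concludes by a result of
\cite{HPP}.  This argument, adapted to interpretable groups in
\cite{J-int}, is the only earlier proof we know of.

We keep Johnson's central idea, that a uniform bound on
$\varepsilon$-nets for Haar measure can be carried from $\Qq_p$ to
other models.  Two observations remove most of the rest.
\begin{enumerate}
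\item \emph{The measure can stay in $\Qq_p$.}  For \textit{fsg}, it is
  enough that some small model meet every generic set
  (Lemma~\ref{criterion}).  Being $k$-generic is already first-order
  in the language of rings, so no expansion and no Keisler measure is
  needed.
\item \emph{The nets come from the binomial theorem.}  If no $N$ points
  pierce a family of sets of measure at least $\varepsilon$, then on
  average the family cuts at least $(1+\varepsilon)^N$ subsets out of
  a random $N$-tuple (Lemma~\ref{net}).  No concentration inequality
  is involved.
\end{enumerate}
We also do without the definability of definable compactness in
families, and without the theory of generic sets in \textit{fsg}
groups.  Beyond textbook topology and measure theory, we quote only
Pillay's construction of the topology on $G$, Macintyre's quantifier
elimination, and the Sauer--Shelah bound for the NIP structure $\Qq_p$
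(Facts~\ref{pillay}, \ref{macintyre}, and \ref{sauer}).

\subsection{Notation}
As in \cite{J-fsg}, a $p$-adically closed field is a model of the
complete theory $p$CF of $\Qq_p$ in the language of rings.  The
valuation $v$ is definable in this language.  From now on $\Mm$ is a
monster model of $p$CF, with value group $\Gamma$, and $G$ is a group
definable in $\Mm$.  ``Definable'' allows parameters, while
``formula'' does not.  We write $G(M_0)$ for the set of points of $G$
with coordinates in $M_0$.  Given a formula $\phi(x,y)$, a
\emph{$\phi$-subset} of a definable group $H$ is a set of the form
$\{a \in H : \phi(a,b)\}$.

\subsection{Outline}
Section~\ref{sec:compact} identifies the definably compact groups as
the continuous definable images of closed bounded sets.
Section~\ref{sec:easy} deduces that \textit{fsg} groups are definably
compact.  Section~\ref{sec:count} contains the counting argument over
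$\Qq_p$, and Section~\ref{sec:end} transfers its conclusion to $\Mm$ and
finishes the proof.

\section{Definable compactness and parametrizations} \label{sec:compact}
The topology in Theorem~\ref{main} is the following one.
\begin{fact}[{\cite{Pillay}; see also \cite[Section~2.2]{PYZ}}] \label{pillay}
  There is exactly one Hausdorff group topology on $G$ in which $G$ is
  a finite union of definable open sets, each definably homeomorphic
  to an open subset of $\Mm^n$, where $n = \dim G$.
\end{fact}
The balls in these charts form a definable family which is a basis for
the topology.  The group $G$ is \emph{definably compact} if every
definable, downwards-directed family of non-empty closed subsets of $G$
has a common point.  This is a scheme of first-order conditions, one
for each formula defining a family, so it is unaffected by passing to
an elementary extension.  As \textit{fsg} is by definition tested in
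the monster model, it suffices to prove Theorem~\ref{main} in $\Mm$.

\begin{definition}
  A \emph{parametrization} of a set $W \subseteq G$ is a continuous
  definable surjection $\pi : K \to W$, where $K$ is a closed and
  bounded definable subset of some $\Mm^m$.  We use the same term with
  $\Qq_p$ in place of $\Mm$.
\end{definition}
The next lemma is a version of the $\Gamma$-exhaustions of Johnson and
Yao \cite[Remark~2.8]{JY}.
\begin{lemma} \label{exhaust}
  $G$ is the union of an increasing definable family
  $\{W_\gamma\}_{\gamma \in \Gamma}$ of open sets, each of which has a
  parametrization.
\end{lemma}
\begin{proof}
  Let $h_i : V_i \to G$, for $1 \le i \le r$, be the inverses of the
  charts, with $V_i \subseteq \Mm^n$ open.  Let $B_\gamma$ be the open
  subgroup $\{x : v(x_j) \ge \gamma \text{ for all } j\}$ of
  $(\Mm^n,+)$, and put
  \begin{equation*}
    K_{i,\gamma} = \{x \in B_{-\gamma} : x + B_\gamma \subseteq V_i\}.
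  \end{equation*}
  This is the intersection of $B_{-\gamma}$ with a union of cosets of
  $B_\gamma$, so it is clopen and bounded.  The sets $K_{i,\gamma}$
  increase with $\gamma$, and their union is $V_i$ since $V_i$ is
  open.  Set $W_\gamma = \bigcup_i h_i(K_{i,\gamma})$.  It is
  parametrized by the map $(x,i) \mapsto h_i(x)$ on
  $\bigcup_i K_{i,\gamma} \times \{i\} \subseteq \Mm^{n+1}$.
\end{proof}

\begin{proposition} \label{param}
  $G$ is definably compact if and only if it has a parametrization.
\end{proposition}
\begin{proof}
  The closed sets $G \setminus W_\gamma$ form a definable chain with
  empty intersection.  If $G$ is definably compact, one of them is
  empty, so $G = W_\gamma$ has a parametrization.

  Conversely, let $\pi : K \to G$ be a parametrization, and let
  $\{F_t\}$ be a definable, downwards-directed family of non-empty
  closed subsets of $G$.  Then $\{\pi^{-1}(F_t)\}$ is a definable,
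  downwards-directed family of non-empty closed bounded subsets of
  $\Mm^m$.  In $\Qq_p$, every such family has a common point, because
  its members are compact.  For each formula defining a family, this
  assertion is a first-order sentence (quantify over the parameters),
  so it also holds in $\Mm$.  The image under $\pi$ of a common point
  lies in every $F_t$.
\end{proof}

\section{\textit{fsg} groups are definably compact} \label{sec:easy}
\begin{proposition} \label{easy}
  Every \textit{fsg} group $G$ definable in $\Mm$ is definably compact.
\end{proposition}
\begin{proof}
  Let $q$ and $M_0$ be as in the definition of \textit{fsg}.  Small
  subsets of $\Gamma$ are bounded above, so one of the sets
  $W = W_\gamma$ of Lemma~\ref{exhaust} contains $G(M_0)$.  By finite
  satisfiability, every left translate of $q$ contains $W$.
  Equivalently, $gW \in q$ for all $g \in G$.  Thus
  $W \cap gW \ne \varnothing$ for all $g$, which says that
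  $G = W W^{-1}$.  If $\pi : K \to W$ is a parametrization, then
  $(x,y) \mapsto \pi(x)\pi(y)^{-1}$ is a parametrization
  $K \times K \to G$.  Apply Proposition~\ref{param}.
\end{proof}

\section{Uniform transversals in $\Qq_p$} \label{sec:count}
If $\mathcal{D}$ is a family of subsets of a set $X$, the set of
\emph{traces} of $\mathcal{D}$ on a tuple $a \in X^N$ is
\begin{equation*}
  \Tr(a) = \bigl\{ \{i : a_i \in D\} : D \in \mathcal{D} \bigr\}.
\end{equation*}
The following is a form of the $\varepsilon$-net theorem of Haussler
and Welzl \cite{HW}.  The idea of splitting a random sample and
counting traces comes from the double sampling method of \cite{VC,HW}.
Summing over all splittings at once makes tail estimates unnecessary.
\begin{lemma} \label{net}
  Let $(X,\mu)$ be a probability space, let $\mathcal{D}$ be a family
  of measurable sets of measure at least $\varepsilon > 0$, and let
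  $N \ge 1$.  Assume that for each $I \subseteq \{1,\ldots,N\}$, the
  set $E_I = \{a \in X^N : I \in \Tr(a)\}$ is measurable.  If
  $|\Tr(a)| < (1+\varepsilon)^N$ for all $a \in X^N$, then some set of
  at most $N$ points meets every member of $\mathcal{D}$.
\end{lemma}
\begin{proof}
  Suppose there is no such set.  Fix $I$, and fix the coordinates
  $a_j$ for $j \notin I$.  Some $D \in \mathcal{D}$ contains none of
  these points.  Whenever the other $|I|$ coordinates lie in $D$, we
  have $a \in E_I$.  So every such section of $E_I$ has measure at
  least $\varepsilon^{|I|}$, and $\mu^N(E_I) \ge \varepsilon^{|I|}$ by
  Fubini's theorem.  Therefore
  \begin{equation*}
    \int_{X^N} |\Tr(a)| \, d\mu^N(a) = \sum_I \mu^N(E_I)
    \ge \sum_I \varepsilon^{|I|} = (1+\varepsilon)^N,
  \end{equation*}
  contrary to the hypothesis.
\end{proof}

To apply the lemma, we need two standard properties of $\Qq_p$.
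\begin{fact}[\cite{Mac}] \label{macintyre}
  Every definable subset of $\Qq_p^m$ is a finite Boolean combination
  of open sets of the form
  $\{x : f(x) \text{ is a non-zero $r$th power}\}$, with $f$ a
  polynomial and $r \ge 1$.  In particular, it is a finite union of
  locally closed sets, and hence a countable union of compact sets.
\end{fact}
The second is the Sauer--Shelah lemma \cite[Lemma~6.4]{Simon}, which
applies because $\Qq_p$ is NIP \cite[Appendix~A]{Simon}.
\begin{fact} \label{sauer}
  For each formula $\phi(x,y)$ there is an integer $d$ such that, for
  all $N$ and all $a_1,\ldots,a_N \in \Qq_p^{|x|}$, the set
  $\{i : \phi(a_i,b)\}$ takes at most $(N+1)^d$ values as $b$ ranges
  over $\Qq_p^{|y|}$.
\end{fact}

\begin{proposition} \label{uniform}
  For every formula $\phi(x,y)$ and every $k \ge 1$, there is an $N$
  with the following property.  Let $H \subseteq \Qq_p^{|x|}$ be a
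  definable group, equipped with a Hausdorff group topology for which
  it has a parametrization.  Then some set of at most $N$ points of
  $H$ meets every $k$-generic $\phi$-subset of $H$.
\end{proposition}
\begin{proof}
  Take $d$ from Fact~\ref{sauer}, and choose $N$ with
  $(N+1)^d < (1+1/k)^N$.

  Let $\pi : K \to H$ be a parametrization.  As a Hausdorff continuous
  image of the compact metric space $K$, the group $H$ is compact and
  metrizable.  Let $\mu$ be its Haar probability measure.  For each
  $j$, the product measure $\mu^j$ is defined on all Borel subsets of
  $H^j$, since $H$ is second countable.  Every definable subset of
  $H^j$ is Borel: it is the continuous image of a definable subset of
  $K^j$, so it is a countable union of compact sets by
  Fact~\ref{macintyre}.

  Let $\mathcal{D}$ be the family of $k$-generic $\phi$-subsets of $H$.
  Each member has measure at least $1/k$, since $k$ of its translates
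  cover $H$.  The family $\mathcal{D}$ is definable, so the sets $E_I$
  are definable and hence measurable.  Finally,
  $|\Tr(a)| \le (N+1)^d < (1+1/k)^N$ for all $a \in H^N$.
  Lemma~\ref{net} applies with $\varepsilon = 1/k$.
\end{proof}

\section{Definably compact groups have \textit{fsg}} \label{sec:end}
Hrushovski, Peterzil, and Pillay note after
\cite[Proposition~4.2]{HPP} that \textit{fsg} amounts to two
conditions: every generic set meets a fixed small model, and the
complement of every non-generic set is generic.  The first condition is
enough by itself, in any theory.
\begin{lemma} \label{criterion}
  If there is a small model $M_0$ such that every generic definable
  subset of $G$ meets $G(M_0)$, then $G$ has \textit{fsg}.
\end{lemma}
\begin{proof}
  Let $\mathcal{I}$ be the collection of definable subsets of $G$
  disjoint from $G(M_0)$.  We cannot have
  $G = g_1 D_1 \cup \cdots \cup g_k D_k$ with all
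  $D_i \in \mathcal{I}$, for then $D_1 \cup \cdots \cup D_k$ would be
  a generic set disjoint from $G(M_0)$.  Thus the family
  \begin{equation*}
    \{G \setminus gD : g \in G, \ D \in \mathcal{I}\}
  \end{equation*}
  has the finite intersection property, and extends to a complete type
  $q$ over $\Mm$.  No left translate of $q$ contains a member of
  $\mathcal{I}$.  That is, every left translate of $q$ is finitely
  satisfiable in $M_0$.
\end{proof}

\begin{proposition} \label{hard}
  Every definably compact group $G$ definable in $\Mm$ has
  \textit{fsg}.
\end{proposition}
\begin{proof}
  By Proposition~\ref{param}, there is a parametrization
  $\pi : K \to G$.  Fix formulas and a tuple of parameters $c$ which
  define $G$ with its multiplication, a basis $\mathcal{B}$ for its
  topology, $K$, and $\pi$.  Write $G_z, \mathcal{B}_z, K_z, \pi_z$ for
  the objects defined by the same formulas with $z$ in place of $c$.

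  Given a formula $\phi(x,y)$, with $x$ in the sort of $G$, and given
  $k \ge 1$, take $N$ from Proposition~\ref{uniform} and consider this
  statement:
  \begin{quote}
    For all $z$, if $G_z$ is a group, $\mathcal{B}_z$ is a basis for a
    Hausdorff group topology on $G_z$, $K_z$ is closed and bounded,
    and $\pi_z : K_z \to G_z$ is a continuous surjection, then there
    are $a_1,\ldots,a_N \in G_z$ such that every $k$-generic
    $\phi$-subset of $G_z$ contains some $a_i$.
  \end{quote}
  It is a sentence in the language of rings, because $\phi$, $k$, and
  $N$ are fixed and the topological conditions only involve
  quantifying over points, balls, and members of $\mathcal{B}_z$.  It
  holds in $\Qq_p$ by Proposition~\ref{uniform}, hence in $\Mm$.
  Taking $z = c$ gives a finite set $A_{\phi,k} \subseteq G$ which
  meets every $k$-generic $\phi$-subset of $G$.

  There are countably many pairs $(\phi,k)$, so some countable model
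  $M_0 \preceq \Mm$ contains $c$ and all the sets $A_{\phi,k}$.  Every
  generic definable subset of $G$ is a $k$-generic $\phi$-subset for
  some $(\phi,k)$, and therefore meets $G(M_0)$.  By
  Lemma~\ref{criterion}, $G$ has \textit{fsg}.
\end{proof}
Propositions~\ref{easy} and \ref{hard} together prove
Theorem~\ref{main}.

\end{document}
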